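\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{Conj}{Connectivity Conjecture}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{TheoremGeom}{Theorem \ref{thm:geometric}}
\newtheorem*{TheoremAlg}{Theorem \ref{thm:algebraic}}
\theoremstyle{remark}
\newtheorem{remnum}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfG}{\mathsf{G}}
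\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\title{Rognes' Connectivity Conjecture\\ for Rings of $S$-Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a global field and let $n$ be an integer. We show that Rognes' connectivity conjecture holds in all ranks up to $n$ for the ring of $S$-integers of $K$, where $S$ consists of the primes up to any sufficiently large norm. Thus the join of two Tits buildings remains spherical when it is restricted to pairs of flags with a common $S$-integral basis. For example, this is true over $\Z[1/N!]$ for all large $N$.
\end{abstract}

Let $B$ be a principal ideal domain with field of fractions $K$ and let $T_n$ be the Tits building of $K^n$. Its vertices can be viewed as the proper non-zero summands of $B^n$. A set of summands has a \emph{common basis} if each of them is spanned by a subset of one and the same basis of $B^n$. These sets are the simplices of the \emph{common basis complex} $\CB_n(B)$. The \emph{double building} $T^2_n(B)$ is the subcomplex of the join $T_n * T_n$ that consists of the pairs of flags with a common basis.

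Witzel \cite{Wit10} determined the finiteness length of $\SL_n(\F_q[t,t^{-1}])$ by Morse theory on the product of the two halves of a twin building. It equals $2n-3$, the dimension of the spherical vertex links $T_n*T_n$. If the field of coefficients is replaced by $B$, two chambers need no longer lie in an integral twin apartment. In the part of the product that is covered by integral twin apartments, the link of the base vertex is $T^2_n(B)$. So the first question about the local geometry over a ring is whether this complex is still spherical. In another form this is a well-known problem in algebraic $K$-theory, where the complexes $\CB_n(B)$ describe the layers of the rank filtration. Rognes \cite[Conjecture~12.3]{Rog92} proposed:

\begin{Conj}
If $B$ is a local ring or a Euclidean domain, then $\CB_n(B)$ is $(2n-4)$-connected.
\end{Conj}

Miller, Patzt and Wilson \cite{MPW}, building on work of Galatius, Kupers and Randal-Williams \cite{GKRW}, reduced the statement for a principal ideal domain to the same statement for the double building, and so proved it for fields. According to the account in \cite{BMP} it is also known for semi-local principal ideal domains with infinite residue fields, for $\Z$ if $n\le 4$, for the Gaussian and Eisenstein integers if $n \le 3$, and in general if $n\le 2$. On the other hand Br\"uck, Miller and Piterman \cite{BMP} have disproved it in rank $3$ or $4$ for fifteen Euclidean quadratic number rings. They raise the problem of finding number rings for which it holds.

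From now on $K$ is a global field. Let $S_\infty$ be the set of archimedean places if $K$ is a number field and a single place otherwise. The remaining places are called \emph{primes}, and $\Nm\ell$ is the order of the residue field of the prime $\ell$. For a finite set $S$ of primes, $\calO_S$ is the ring of elements that are integral at all primes outside $S$. We put $\calO=\calO_\emptyset$ and $S_x=\{\ell \mid \Nm\ell\le x\}$. Fix $n\ge 2$ and put
\[
\delta = \frac{1}{2\cdot n!}\text{ .}
\]
We call a finite set $S$ of primes \emph{full} if for every $\ell\in S$ it contains all primes of norm at most $(\Nm\ell)^{1-\delta}$. The sets $S_x$ are full.

\begin{MainTheorem}
For every global field $K$ and every $n$ there is an $x$ with the following property. If $S\supseteq S_x$ is full, then $\calO_S$ is Euclidean and $\CB_m(\calO_S)$ is $(2m-4)$-connected for all $m\le n$.

In particular the Connectivity Conjecture holds for $\Z[1/N!]$ in ranks up to $n$ for all sufficiently large $N$.
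\end{MainTheorem}

The counterexamples of \cite{BMP} therefore disappear once the small primes are inverted. None of the results listed above applies to an infinite finitely generated ring in rank at least $5$. The bound $x$ depends on $n$, and we do not settle the conjecture for $\Z$ itself. Nor do we determine the finiteness length of $\SL_n(\calO_S[t,t^{-1}])$, see Remark~\ref{rem:laurent}.

The Main Theorem follows by the reduction of \cite{MPW} from an integral Solomon--Tits theorem:

\begin{TheoremGeom}
There is an $x$ such that $T^2_m(\calO_S)$ is $(2m-3)$-spherical for all $2\le m\le n$ and all full $S\supseteq S_x$.
\end{TheoremGeom}

The homology of the double building is computed by the groups $\Tor_j(B^m)$ of the Steinberg monoid of \cite{MNP}, which we recall in Section~\ref{sec:buildings}. The statement that we prove by induction also controls the top degree:

\begin{TheoremAlg}
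There is an $x$ such that for all $m\le n$ and all full $S\supseteq S_x$:
\begin{enumerate}
\item $\Tor_j(\calO_S^m)=0$ for $j\ne m$, and
\item the $\GL_m(\calO_S)$-module $\Tor_m(\calO_S^m)$ is generated by the image of $\Tor_m(\calO_{S_x}^m)$.
\end{enumerate}
\end{TheoremAlg}

Every cycle of low degree over $\calO_S$ bounds over $K$, hence after finitely many primes have been inverted. The difficulty is that inverting them creates new cycles. We show that if primes are inverted in the order of their norms, then from some point on the new cycles are generated by the old ones. The idea of using this order together with Minkowski's theorem is due to Tate, who applied it to $K_2$, see \cite[\S11]{Mil71} and \cite{BT73}. To use it in all degrees we resolve the Steinberg module by cells that have a tame and a wild direct summand. The tame summand is built from a finite list that does not depend on $S$, so geometry of numbers applies to it with uniform constants. About the wild summand we know nothing, except that its rank is at most the degree of the cell. This is exactly as much as can be ignored.

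Section~\ref{sec:buildings} collects facts about buildings and Steinberg modules. In Section~\ref{sec:heights} we show that the subspaces of small height in a lattice form a highly acyclic complex, and in Section~\ref{sec:resolutions} we construct the resolutions. The two are combined in Proposition~\ref{prop:one_vector}, on which everything else rests. Section~\ref{sec:inverting} describes the effect of inverting one prime, and Section~\ref{sec:proof} contains the induction.

\section{Spherical buildings and Steinberg modules}
\label{sec:buildings}

Homology has integer coefficients. A space is \emph{$d$-acyclic} if its reduced homology vanishes in degrees at most $d$. A complex is \emph{$d$-spherical} if it is $d$-dimensional and $(d-1)$-connected. We identify a poset with its order complex and write $C_*$ for simplicial chains. All chain complexes consist of free abelian groups, so lower bounds on the degrees in which there is homology add up under tensor products.

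Nothing in this section is new, compare \cite{Ree91,MNP,MPW}. We include the short proofs because we need the statements in a specific form.

\subsection*{The bar complex}

For a $K$-vector space $V$ of dimension $m\geq 1$ let $T(V)$ be the poset of proper non-zero subspaces and let $\St(V)=\tilde H_{m-2}(T(V))$. We put $\St(0)=\Z$. An ordered basis of $V$ defines an apartment class in $\St(V)$. Concatenation of bases induces an associative product $\St(V_1)\otimes\St(V_2)\to\St(V_1\oplus V_2)$, see \cite{MNP}.

Let $C$ be a chamber. The usual proof of the Solomon--Tits theorem, which adds chambers in the order of their distance from $C$, shows the following (see \cite[Section~4.12]{AB08}). A non-empty union of apartments that contain $C$ is $(m-2)$-spherical, and the classes of these apartments form a basis of its top homology. Up to sign, the coefficient of an apartment in a cycle is the coefficient of its chamber opposite $C$.

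Let $B\subseteq K$ be a principal ideal domain with field of fractions $K$. A \emph{$B$-lattice} $\Lambda$ is a free $B$-module of finite rank. We identify its summands with the subspaces of $V=\Lambda\otimes K$ and write $\St(\Lambda)=\St(V)$. A \emph{splitting} $\pi$ of $\Lambda$ is an ordered decomposition $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_j$ into non-zero summands. It \emph{splits the flag} of its proper partial sums $\Lambda_1\oplus\dots\oplus\Lambda_c$. We put
\[
\St(\pi)=\St(\Lambda_1)\otimes\dots\otimes\St(\Lambda_j)
\quad\text{and}\quad
\sfB_j(\Lambda)=\bigoplus_{\pi\text{ with } j\text{ factors}}\St(\pi)\text{ .}
\]
The alternating sum of the products of adjacent factors makes $\sfB(\Lambda)$ a chain complex, the \emph{bar complex}. Its homology is denoted $\Tor_j(\Lambda)$. By convention $\sfB(0)$ is $\Z$ in degree $0$. We say that $B$ is \emph{Koszul up to rank $r$} if $\Tor_j(B^m)=0$ whenever $j<m\le r$.

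For a flag $F$, possibly empty, let $T(F)\subseteq T(V)$ be the complex of flags that have a common basis with $F$ in $\Lambda$.

\begin{lem}
\label{lem:flag}
The complex $T(F)$ is $(m-2)$-spherical. The product maps $\bigoplus_\pi\St(\pi)$, where $\pi$ ranges over the splittings of $\Lambda$ that split $F$, isomorphically onto the top homology $\St(F)\subseteq\St(V)$ of $T(F)$.
\end{lem}

\begin{proof}
Choose a chamber $C$ that contains $F$. For $\pi$ as in the statement let $T_\pi$ be the poset of subspaces that are the sum of their intersections with the spaces $V_i=\Lambda_i\otimes K$. Since every flag in $\Lambda_i$ has an adapted basis, $T(F)$ is the union of the $T_\pi$. The chamber $C$ lies in $T_\pi$ and induces a chamber $C_i$ in each $V_i$. Any two flags in $V_i$ lie in an apartment, so $T_\pi$ is the union of the apartments that are concatenations of apartments containing the $C_i$. All of these contain $C$, and different choices of $\pi$ or of the factors give different apartments. Both claims now follow from the description of the bases above.
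\end{proof}

By associativity the differential of the bar complex corresponds to the inclusions $\St(F)\subseteq\St(F')$ for $F'\subseteq F$. So if we put
\begin{equation}
\label{eq:cosheaf}
\sfT(\Lambda)=\bigoplus_{F\neq\emptyset}\St(F)\otimes F\ \subseteq\ \St(V)\otimes C_*(T(V))\text{ ,}
\end{equation}
then $\sfT_i(\Lambda)=\sfB_{i+2}(\Lambda)$ for $i\geq 0$, and the augmented complex $\sfT(\Lambda)\to\St(V)$ is the bar complex up to this shift.

\begin{cor}
\label{cor:double}
We have $\tilde H_{m+j-3}(T_m^2(B))\cong\Tor_j(B^m)$. In particular $K$ is Koszul up to every rank.
\end{cor}

\begin{proof}
Filter the reduced chains of $T_m^2(B)$ by the length of the second flag $F$. The contribution of $F$ is the reduced chain complex of $T(F)$, shifted by that length. By Lemma~\ref{lem:flag} the first page of the spectral sequence has a single row, which is the bar complex. Finally $T_m^2(K)=T_m*T_m$ is $(2m-3)$-spherical.
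\end{proof}

To see that an apartment class lies in $\St(F)$ it suffices to look at complementary subspaces:

\begin{obs}
\label{obs:complement}
Let $b$ be a basis of $\Lambda$. Assume that $\Lambda=(\Lambda\cap W)\oplus(\Lambda\cap U)$ whenever $W\in F$ and $U$ is a complement of $W$ in $V$ spanned by a subset of $b$. Then the apartment class of $b$ lies in $\St(F)$.
\end{obs}

\begin{proof}
Expand the class in the basis given by a chamber $C$ that contains $F=(W_1<\dots<W_{j-1})$. An apartment that occurs is spanned by $C$ and an opposite chamber made of coordinate subspaces. Let $U_c$ be the member of that chamber that is complementary to $W_c$, and put $U_0=W_j=V$. The apartment is a concatenation along $V=\bigoplus_c (W_c\cap U_{c-1})$. The projections onto these factors are differences of the projections onto $W_c$ along $U_c$, so they preserve $\Lambda$. Hence the decomposition comes from a splitting of $\Lambda$.
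\end{proof}

\subsection*{Rings of $S$-integers}

Absolute values are normalized so that the product formula holds. Put $\Nm_S(\xi)=\prod_{v\in S\cup S_\infty}|\xi|_v$. For non-zero $\xi\in\calO_S$ this is the order of $\calO_S/\xi\calO_S$. The following fact goes back to O'Meara \cite{OM65}.

\begin{obs}
\label{obs:euclid}
If $x$ is large and $S\supseteq S_x$, then for every $\xi\in K$ there is an $\eta\in\calO_S$ with $\Nm_S(\xi-\eta)<1$. In particular $\calO_S$ is Euclidean.
\end{obs}

\begin{proof}
The ring $\calO$ is cocompact in $K_\infty=\prod_{v\in S_\infty}K_v$. Choose a neighborhood $\Omega$ of $0$ such that $\prod_{v\in S_\infty}|y_v|_v<1$ for $y\in\Omega-\Omega$, and cover $K_\infty/\calO$ by $r$ translates of it. Fix distinct $a_0,\dots,a_r\in\calO$ and take $x$ so large that their differences are units of $\calO_{S_x}$. After subtracting an element of $\calO_S$ we may assume that $\xi$ is integral at the primes in $S$. There are $i\ne j$ and $a\in\calO$ with $(a_i-a_j)\xi-a\in\Omega-\Omega$. Take $\eta=a/(a_i-a_j)$.
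\end{proof}

\begin{lem}
\label{lem:fg}
Let $B=\calO_S$ be a principal ideal domain. If $\Tor_j(B^m)=0$ for $j<d$, then $\Tor_d(B^m)$ is a finitely generated $\GL_m(B)$-module.
\end{lem}

\begin{proof}
The module $\St(K^r)$ is of type $FP_\infty$ over $\GL_r(\calO)$. For number fields it is, over a subgroup of finite index, the dualizing module of a duality group of type $F$ \cite[Section~11.4]{BS73}. For function fields it is finitely generated and projective over a subgroup of finite index by a theorem of Quillen, see \cite{Gra82} and also \cite{BV}.

It follows by induction on $|S|$ that $\St(K^r)$ is of type $FP_\infty$ over $\GL_r(\calO_S)$. Indeed, for $\ell\in S$ this group acts on the extended Bruhat--Tits building $X$ of $\GL_r(K_\ell)$. There are finitely many orbits of simplices because class numbers are finite, and the stabilizers are commensurable with $\GL_r(\calO_{S\setminus\{\ell\}})$. So $\St(K^r)\otimes C_*(X)$ is a finite resolution by modules of type $FP_\infty$.

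Now $\sfB_j(B^m)$ is a finite sum of modules induced from the modules $\St(\pi)$ over products of general linear groups, so it is of type $FP_\infty$. If $Z_d$ denotes the cycles, then $0\to Z_d\to\sfB_d\to\dots\to\sfB_1\to 0$ is exact. Hence $Z_d$ is finitely generated.
\end{proof}

\section{Subspaces of small height}
\label{sec:heights}

A \emph{metrized lattice} $L$ is a Hermitian $\calO$-lattice if $K$ is a number field, and a vector bundle on the complete curve of $K$ otherwise. Let $h(L)$ be the negative of its (arithmetic) degree, normalized so that passing to a sublattice of index $N$ adds $\log N$. A subspace $U$ of $L_K=L\otimes K$ defines metrized lattices $L\cap U$ and $L/U=L/(L\cap U)$, and $h(U)=h(L\cap U)$ is its \emph{height}. We use the following standard facts, see \cite{Gra82,Gra84,Sch67}.
\begin{enumerate}
\item[(H1)] If $U\subseteq U'$, then $U'/U$ has height $h(U')-h(U)$ in $L/U$.
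\item[(H2)] If $U\cap U'=0$, then $h(U+U')\le h(U)+h(U')$ (Hadamard's inequality).
\item[(H3)] If $L$ has rank $m$, there is a line of height at most $h(L)/m+\kappa$, where $\kappa\ge0$ depends only on $K$ and $m$ (Minkowski's theorem, respectively Riemann--Roch).
\item[(H4)] For the standard lattice in $K^m$ we have $h(U)=\log\prod_v\|p\|_v\ge 0$, where $p$ is a Pl\"ucker vector of $U$. Here $\|\cdot\|_v$ is the maximum norm at non-archimedean places and the normalized Euclidean norm at the others. Coordinate subspaces have height $0$, and $U$ has the same height as its annihilator. A fixed element of $\GL_m(K)$ changes heights by a bounded amount.
\end{enumerate}

For $L$ of rank $m$ and $\theta\colon\{0,\dots,m\}\to\R$ we define
\[
T(L,\theta)=\{U\in T(L_K)\mid h(U)\le\theta(\dim U)\}\text{ .}
\]
For affine $\theta$, cycles can be filled at a bounded cost:

\begin{lem}
\label{lem:affine}
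For $m\geq 1$ and $a\ge 0$ there is an $a'\ge a$ with the following property. If $L$ has rank $m$ and $\mu\in\R$ satisfies $h(L)\le m\mu+a$, then the inclusion
\[
T(L,k\mapsto k\mu+a)\subseteq T(L,k\mapsto k\mu+a')
\]
is zero on $\tilde H_i$ for $i\le m-3$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being empty. By (H3) there is a line $P$ with $h(P)\le\mu+a+\kappa$. This settles $i=-1$. Let $a_1$ be the constant for $m-1$ and $a$, and put $a'=a_1+a+\kappa$.

Write a cycle of degree $i\geq 0$ as $z=z_0+\sum_H z_H*H$, where $H$ ranges over hyperplanes that do not contain $P$ and $z_0$ involves no such hyperplane. Then $z_H$ is a reduced cycle of degree $i-1$ in $T(H)$, and $h(H)\le(m-1)\mu+a$. By induction $z_H=\partial c_H$ for a chain $c_H$ in $T(L\cap H,k\mapsto k\mu+a_1)$. Subtracting the boundaries of the chains $c_H*H$ gives a cycle in $T(L,k\mapsto k\mu+a_1)$ all of whose vertices $U$ satisfy $U+P\ne L_K$. The homotopy $U\le U+P\ge P$ contracts this cycle, and by (H2) it stays in $T(L,k\mapsto k\mu+a')$.
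\end{proof}

Concavity removes the cost. We call $\theta$ \emph{$c$-concave} if $2\theta(k)-\theta(k-1)-\theta(k+1)\ge c$ for $0<k<m$. It \emph{dominates} $L$ if $\theta(0)\ge0$ and $\theta(m)\ge h(L)$.

\begin{prop}
\label{prop:concave}
There are constants $0= c_1\le c_2\le\dots$, depending only on $K$, such that $T(L,\theta)$ is $(m-3)$-acyclic whenever $L$ has rank $m$ and $\theta$ is $c_m$-concave and dominates $L$.
\end{prop}

\begin{proof}
There is nothing to show for $m=1$. For $m\ge2$ put $c'=c_{m-1}+1$ and $a=c'm^2$. Let $a'$ be as in Lemma~\ref{lem:affine} and put $c_m=\max\{c',2a'\}$. Let $\mu=h(L)/m$ and $\theta_0(k)=k\mu+\frac{c'}2k(m-k)$. The hypotheses give $\theta(k)\ge k\mu+\frac{c_m}2k(m-k)$. Hence $\theta\ge\theta_0$, and by the lemma the inclusion $T(L,\theta_0)\subseteq T(L,\theta)$ is zero on $\tilde H_i$ for $i\le m-3$. We show that it is also surjective in these degrees.

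All functions on the segment from $\theta_0$ to $\theta$ are $c'$-concave. Divide the segment into steps of size at most $1/4$, and in each step raise one value at a time. This gives a finite increasing sequence of functions that are $c_{m-1}$-concave and dominate $L$. Let $\eta\le\eta'$ be consecutive members that differ at $k$. The vertices of $T(L,\eta')$ outside $T(L,\eta)$ have dimension $k$, so no two of them are adjacent. By (H1) the link of such a vertex $U$ is
\[
T(L\cap U,\eta')*T\bigl(L/U,\ \eta'(k+\,\cdot\,)-h(U)\bigr)\text{ .}
\]
Since $h(U)\le\eta'(k)$, both functions dominate the respective lattices. By induction the factors have no reduced homology below degrees $k-2$ and $m-k-2$, so the link is $(m-4)$-acyclic. Thus the pair $(T(L,\eta'),T(L,\eta))$ has no homology in degrees at most $m-3$.
\end{proof}

\section{Resolutions}
\label{sec:resolutions}

We resolve all Steinberg modules at once by a free differential graded algebra, adjoining variables in the usual way. Let $B$ be as in Section~\ref{sec:buildings}.

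A \emph{free algebra} $Q$ over $B$ has a set of \emph{letters} $g$, each with a rank $\rk g\ge1$ and a degree $\deg g\ge0$. A \emph{cell} of a $B$-lattice $\Lambda\neq 0$ is a pair $q=(w,b)$, where $b$ is an ordered basis of $\Lambda$ and $w$ is a word whose letters have total rank $\rk\Lambda$. The letters cut $b$ into \emph{blocks} and thereby define a splitting of $\Lambda$. The degree of $q$ is the total degree of $w$, and $Q(\Lambda)$ is the free abelian group on the cells. Concatenation defines products $Q(\Lambda_1)\otimes Q(\Lambda_2)\to Q(\Lambda_1\oplus\Lambda_2)$.

The data also include an element $\partial g\in Q(B^{\rk g})$ of degree $\deg g-1$ for each letter, and an element $\varepsilon g\in\St(B^{\rk g})$ for each letter of degree $0$. They are regarded as the values on the cell formed by $g$ and the standard basis. We extend $\partial$ to a derivation and $\varepsilon$ to a multiplicative map $Q(\Lambda)\to\St(\Lambda)$ that vanishes in positive degrees, both natural for isomorphisms of lattices. We require $\partial^2=0$ and $\varepsilon\partial=0$. So a \emph{face} of $q$, that is, a term in the Leibniz expansion of $\partial q$, arises by replacing one letter $g$ by a word and changing the basis in its block by one of the finitely many matrices that occur in $\partial g$.

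We call $Q$ \emph{finite} if it has finitely many letters, and \emph{exact in rank $r$} if $\varepsilon\colon Q(B^r)\to\St(B^r)$ is a quasi-isomorphism. The same letters and formulas define a free algebra over every ring between $B$ and $K$.

Let $Q^+(\Lambda)$ be the subcomplex spanned by the cells with at least two blocks. Let $\Delta(q)\subseteq T(V)$ be the flag split by the blocks of $q$, regarded as a simplex. It can only grow when we pass to a face, so
\[
\sfA(\Lambda)=\bigoplus_q q\otimes C_*(\Delta(q))
\]
is a subcomplex of $Q(\Lambda)\otimes C_*(T(V))$. The augmentations of the simplices and the map $\varepsilon\otimes\mathrm{id}$ give maps of complexes augmented over $\St(\Lambda)$:
\begin{equation}
\label{eq:zigzag}
Q^+(\Lambda)\longleftarrow\sfA(\Lambda)\longrightarrow\sfT(\Lambda)\text{ .}
\end{equation}

\begin{obs}
\label{obs:zigzag}
The left map in \eqref{eq:zigzag} is a quasi-isomorphism. If $Q$ is exact in ranks below $\rk\Lambda$, then so is the right map. This remains true if $\sfA(\Lambda)$ and $\sfT(\Lambda)$ are both restricted to the flags in a subposet of $T(V)$.
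\end{obs}

\begin{proof}
The simplex $\Delta(q)$ is non-empty exactly for the cells of $Q^+(\Lambda)$, which gives the first claim. For the others, filter by the length of the flag. Over a non-empty flag $F$ the right map is $\bigoplus_\pi Q(\Lambda_1)\otimes\dots\otimes Q(\Lambda_j)\to\bigoplus_\pi\St(\pi)=\St(F)$, where $\pi$ ranges over the splittings that split $F$.
\end{proof}

We mark by a tilde that $\St(\Lambda)$ has been appended in degree $-1$. From \eqref{eq:zigzag} we get a map
\[
\tau\colon H_i(\tilde Q^+(\Lambda))\to\Tor_{i+2}(\Lambda)
\]
which is an isomorphism if $Q$ is exact in lower ranks. It is compatible with adding letters and with enlarging $B$.

Suppose that all letters satisfy $\deg g\ge\rk g-1$. If $g$ has rank $\rho$ and degree $\rho-1$, then $\partial g$ (to be read as $\varepsilon g$ for $\rho=1$) is a cycle of $\tilde Q^+(B^\rho)$. So it defines a class $\tau[\partial g]\in\Tor_\rho(B^\rho)$. We say that $Q$ is \emph{sufficient up to rank $r$} if in addition all letters have rank at most $r$ and these classes generate the $\GL_\rho(B)$-module $\Tor_\rho(B^\rho)$ for every $\rho\le r$.

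\begin{lem}
\label{lem:complete}
Let $B$ be Koszul up to rank $r$ and let $Q$ be sufficient up to rank $r$. Then $Q$ can be made exact in all ranks up to $r$ by adding letters with $\rk g\le r$ and $\deg g\ge\rk g$.
\end{lem}

\begin{proof}
Adding such letters preserves sufficiency, so by induction we may assume that $Q$ is exact in ranks below $\rho\le r$. Then $\tau$ is an isomorphism for $B^\rho$. Hence $\tilde Q^+(B^\rho)$ has no homology below degree $\rho-2$, and its homology in that degree is killed by the letters of rank $\rho$ and degree $\rho-1$. The quotient $Q(B^\rho)/Q^+(B^\rho)$ lies in degrees at least $\rho-1$. Thus $\tilde Q(B^\rho)$ has no homology in degrees at most $\rho-2$. We kill the remaining homology degree by degree, using letters of rank $\rho$ and degree at least $\rho$. This does not affect lower ranks.
\end{proof}

\begin{lem}
\label{lem:finite}
If $B=\calO_S$ is a principal ideal domain that is Koszul up to rank $r$, then there is a finite free algebra over $B$ that is sufficient up to rank $r$.
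\end{lem}

\begin{proof}
For $r=1$ one letter of degree $0$ is enough. Let $r\geq 2$ and let $Q_0$ be finite and sufficient up to rank $r-1$. Extend it to $Q$ by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:fg} finitely many cycles $z_1,\dots,z_k$ generate $H_{r-2}(\tilde Q^+(B^r))\cong\Tor_r(B^r)$. Since $\partial$ lowers degrees, the letters of $Q_0$ and of the $z_i$ lie in a finite set of letters that is closed under taking boundaries. To this set add letters $g_i$ of rank $r$ and degree $r-1$ with $\partial g_i=z_i$.
\end{proof}

\section{Splittings adapted to a prime}
\label{sec:adapted}

In this section and the next we fix $2\le m\le n$ and a finite free algebra $Q_0$ over some $\calO_{S_0}$. By (H4) there is a $c_0\geq 0$ such that heights in $K^s$, $s\le n$, change by at most $c_0$ if a matrix from the boundary of a letter of $Q_0$ is applied to a block of coordinates. With $c_n$ from Proposition~\ref{prop:concave} we put
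\[
C=c_0+c_nn^2\quad\text{and}\quad\lambda_0=(n+1)C/\delta\text{ .}
\]
We consider a principal ideal domain $B=\calO_S$ with $S\supseteq S_0$ and a prime $\ell\notin S$ such that:
\begin{enumerate}
\item[(A1)] $B$ is Koszul up to rank $m-1$, and $Q_0$ is sufficient up to rank $m-1$ over $B$;
\item[(A2)] $S$ contains all primes of norm at most $(\Nm\ell)^{1-\delta}$;
\item[(A3)] $\lambda=\log\Nm\ell$ is at least $\lambda_0$.
\end{enumerate}
Note that $\lambda_0$ does not depend on $S$.

For a $B$-lattice $\Lambda$ write $\bar\Lambda=\Lambda/\ell\Lambda$. For a non-zero subspace $E\subseteq\bar\Lambda$ let $\sfB(\Lambda,E)$ be the subcomplex of $\sfB(\Lambda)$ given by the splittings with $E\subseteq\bar\Lambda_1$. We write $\Tor_j(\Lambda,E)$ for its homology.

\begin{prop}
\label{prop:one_vector}
If $\Lambda$ has rank $r\le m$ and $E$ is a line, then $\Tor_j(\Lambda,E)\to\Tor_j(\Lambda)$ is injective for $j\le r-1$.
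\end{prop}

We may assume that $r\ge2$. Let $e$ span $E$. Call $W\in T(V)$ \emph{special} if $e$ lies in the reduction of $\Lambda\cap W$. Let $\sfA^e$ and $\sfT^e$ be the parts of $\sfA=\sfA(\Lambda)$ and $\sfT=\sfT(\Lambda)$ that belong to flags of special subspaces. Under the identification following \eqref{eq:cosheaf}, the augmented complex $\sfT^e\to\St(\Lambda)$ is $\sfB(\Lambda,E)$.

To define $\sfA$ we use the following algebra $Q$. Extend $Q_0$ by Lemma~\ref{lem:complete} and then discard all letters of rank at least $r$. So $Q$ is exact in ranks below $r$, and $Q(\Lambda)=Q^+(\Lambda)$. Letters of $Q_0$ and their blocks are called \emph{tame}, the others \emph{wild}. A cell $q$ of degree $d$ decomposes $V$ as $V_t\oplus\bigoplus_iV_i$, where $V_t$ is spanned by the tame blocks and the $V_i$ are spanned by the individual wild blocks. Write $e=e_t+\sum_ie_i$ accordingly. Since wild letters have $\deg g\geq\rk g$,
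\begin{equation}
\label{eq:tame_rank}
s=\dim V_t\ge r-d\text{ .}
\end{equation}
The basis of $q$ identifies $V_t$ with $K^s$ and so defines a height $h_q$ on its subspaces.

We will enlarge the special part of $\Delta(q)$ to a highly acyclic poset $\calP(q)$. For $d\le r-2$, so that $s\ge2$, put $\theta_{s,d}(0)=0$, $\theta_{s,d}(s)=\lambda$ and
\[
\theta_{s,d}(k)=\Bigl(1-\frac{s-k}{s!}\Bigr)\lambda+\frac{c_n}{2}k(s-k)+(n-d)C\quad\text{for }0<k<s\text{ .}
\]
This function is non-negative. It is $c_n$-concave, because the displayed formula is $c_n$-concave and we have only lowered its values at $0$ and $s$. By (A3) we have
\begin{equation}
\label{eq:small}
\theta_{s,d}(k)\le(1-2\delta)\lambda+(n+1)C\le(1-\delta)\lambda\quad\text{for }0<k<s\text{ .}
\end{equation}
For $d\le r-2$ let $\calP(q)$ be the poset of special subspaces of the form
\[
W=W_t\oplus\bigoplus_{i\in I}V_i\quad\text{with}\quad W_t\subseteq V_t\quad\text{and}\quad h_q(W_t)\le\theta_{s,d}(s-\dim W_t)\text{ ,}
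\]
where $I$ is any set of wild blocks. For $d\ge r-1$ let $\calP(q)$ consist of the special members of $\Delta(q)$. Coordinate subspaces have height $0$, so $\calP(q)$ contains the special members of $\Delta(q)$ in both cases.

\begin{lem}
\label{lem:monotone}
If $q'$ is a face of $q$, then $\calP(q)\subseteq\calP(q')$.
\end{lem}

\begin{proof}
For $d\ge r-1$ this follows from $\Delta(q)\subseteq\Delta(q')$. Let $d\le r-2$ and $W\in\calP(q)$. The height condition is void for the zero space and for the whole tame part, so we only have to check it for proper non-zero subspaces.

If $q'$ arises by replacing a tame letter, the new letters are tame. So $V_t$ and the wild blocks are unchanged. The height of $W_t$ grows by at most $c_0$, while the bound grows by $C$.

Suppose that $q'$ arises by replacing the letter of the wild block $V_i$. The new tame part is $V_t'=V_t\oplus Y$ with $Y\subseteq V_i$, and the basis of $V_t$ is unchanged. So $W$ has the required form for $q'$, with $W_t'=W_t\oplus Y$ if $i\in I$ and $W'_t=W_t$ otherwise. In both cases $h_{q'}(W_t')=h_q(W_t)$. We are done if $Y=0$ or if this height is $0$. Otherwise $s'=\dim V_t'>s$ and $0\ne W_t\ne V_t$. Since $(s'-1)/s'!\le1/s!$, we get for all $0<k'<s'$
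\[
h_q(W_t)\le\Bigl(1-\frac1{s!}\Bigr)\lambda+c_nn^2+(n-d)C\le\theta_{s',d-1}(k')\text{ .}\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:acyclic}
If $d\le r-2$, then $\calP(q)$ is $(r-d-3)$-acyclic.
\end{lem}

\begin{proof}
Assume first that $e_i=0$ for a wild block $V_i$. The sum $V'$ of all other blocks lies in $\calP(q)$, and $W\ge W\cap V'\le V'$ contracts $\calP(q)$.

So let all $e_i$ be non-zero. Then every element of $\calP(q)$ contains all wild blocks. If $e_t=0$, their sum is a least element of $\calP(q)$.

There remains the case $e_t\ne0$. Let $L$ be the sublattice of the standard lattice in $V_t^*=K^s$ that consists of the linear forms which vanish on $e_t$ modulo $\ell$. It has index $\Nm\ell$, so $h(L)=\lambda$. Let $0\ne W_t\ne V_t$ have annihilator $U$. If $W_t\oplus\bigoplus_iV_i$ is special, then $U$ has the same intersection with $L$ as with the standard lattice, so its height in $L$ is $h_q(W_t)$. If not, its height in $L$ is $h_q(W_t)+\lambda\ge\lambda$, which exceeds the bound by \eqref{eq:small}. Hence taking annihilators identifies $\calP(q)$ with the opposite of $T(L,\theta_{s,d})$. This poset is $(s-3)$-acyclic by Proposition~\ref{prop:concave}, and the claim follows from \eqref{eq:tame_rank}.
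\end{proof}

The next lemma is where we use that the small primes are units.

\begin{lem}
\label{lem:integral}
If $q$ has degree $0$ and $F$ is a flag in $\calP(q)$, then $\varepsilon q\in\St(F)$.
\end{lem}

\begin{proof}
All letters of $q=(w,b)$ are tame of rank $1$, so $\varepsilon q$ is a multiple of the apartment class of $b$. Let $W\in F$ have Pl\"ucker vector $p$ with respect to $b$. A coordinate subspace $U$ that is complementary to $W$ corresponds to a non-zero coordinate $p_J$. By the product formula and \eqref{eq:small}
\[
\prod_v\frac{\|p\|_v}{|p_J|_v}=\exp h_q(W)\le(\Nm\ell)^{1-\delta}\text{ .}
\]
Every factor is at least $1$, and the factor at a prime $v$ is a power of $\Nm v$. By (A2) it is therefore $1$ for all primes $v\notin S$. This says that $\Lambda=(\Lambda\cap W)\oplus(\Lambda\cap U)$. Now apply Observation~\ref{obs:complement}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one_vector}]
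By Lemma~\ref{lem:monotone}
\[
\sfE=\bigoplus_qq\otimes C_*(\calP(q))
\]
is a subcomplex of $Q(\Lambda)\otimes C_*(T(V))$. It contains $\sfA^e$, and by Lemma~\ref{lem:integral} the map $\varepsilon\otimes\mathrm{id}$ takes it to $\sfT^e$.

Filter the mapping cone of the augmentation $\sfE\to Q(\Lambda)$ by the degree of $q$. The cell $q$ contributes the reduced chains of $\calP(q)$ shifted by $\deg q+1$. This has no homology in degrees at most $r-2$: for $\deg q\ge r-1$ there are no chains in these degrees, and for $\deg q\le r-2$ we have Lemma~\ref{lem:acyclic}. Hence $H_i(\sfE)\to H_i(Q(\Lambda))$ is injective for $i\le r-3$.

Let $i\le r-3$ and let $z\in H_i(\sfT^e)$ vanish in $H_i(\sfT)$. By Observation~\ref{obs:zigzag} it lifts to a class $\hat z\in H_i(\sfA^e)$ that vanishes in $H_i(\sfA)$, and therefore in $H_i(Q(\Lambda))$. By injectivity $\hat z$ vanishes in $H_i(\sfE)$. As $\sfA^e\to\sfT^e$ factors through $\sfE$, we get $z=0$. This proves the claim for $2\le j\le r-1$.

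For $j=1$ we have to show that $\sfT_0^e$ and $\sfT_0$ have the same image in $\St(\Lambda)$. The image of $\sfT_0$ is spanned by the elements $\varepsilon q$, because $Q$ is exact in lower ranks. For $q$ of degree $0$ the poset $\calP(q)$ is non-empty by Lemma~\ref{lem:acyclic}. So by Lemma~\ref{lem:integral} the element $\varepsilon q$ lies in the image of $\sfT_0^e$.
\end{proof}

The passage to larger subspaces is formal. Each additional dimension costs one degree.

\begin{cor}
\label{cor:subspace}
If $\Lambda$ has rank $r\le m$ and $E\subseteq\bar\Lambda$ has dimension $a\ge1$, then $\Tor_j(\Lambda,E)$ embeds into $\Tor_j(\Lambda)$ for $j\le r-a$. In particular it vanishes in these degrees if $r<m$.
\end{cor}

\begin{proof}
The last statement follows from the first by (A1). We use induction on $a$, starting with Proposition~\ref{prop:one_vector}. For $a\ge2$ write $E=E'\oplus\langle e\rangle$. Consider the decompositions
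\[
\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_i\oplus\Lambda_*\oplus\Lambda_1'\oplus\dots\oplus\Lambda_k'\qquad(i\ge1,\ k\ge0)
\]
in which only $\Lambda_*$ may be zero, $E'\subseteq\bar\Lambda_1$, and $e\in\bar\Lambda_1\oplus\dots\oplus\bar\Lambda_i\oplus\bar\Lambda_*$. Let $\sfD$ be the sum, over these decompositions, of the tensor products of the Steinberg modules of all factors, placed in degree $i+k$. The differential is that of the iterated two-sided bar construction. It is the alternating sum of the products of adjacent factors, except that $\Lambda_1$ is never multiplied with $\Lambda_*$. A product that involves $\Lambda_*$ becomes the new $\Lambda_*$.

Multiplying $\Lambda_1$ with $\Lambda_*$ for $i=1$, and mapping the other terms to zero, defines a chain map $\sfD\to\sfB(\Lambda,E)$. It is a quasi-isomorphism. Indeed, filter by $k$ and fix $\Lambda_1',\dots,\Lambda_k'$ as well as the sum $\Lambda''$ of the other factors. What remains is the bar resolution of $\St(\Lambda'')$. It is contracted by turning $\Lambda_*$ into $\Lambda_{i+1}$ and inserting a new $\Lambda_*=0$.

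Now filter $\sfD$ by the rank of $\Lambda^R=\Lambda_*\oplus\Lambda_1'\oplus\dots\oplus\Lambda_k'$, which the differential does not decrease. The terms with $\Lambda^R=0$ form a quotient complex, which is $\sfB(\Lambda,E')$. The other subquotients are sums of complexes $\sfB(\Lambda^L,E')\otimes\sfN$, one for each splitting $\Lambda=\Lambda^L\oplus\Lambda^R$ with $E'\subseteq\bar\Lambda^L$. Here $\sfN$ consists of the decompositions of $\Lambda^R$ for which the component $e^R$ of $e$ lies in $\bar\Lambda_*$, graded by $k$.

If $e^R=0$, then $\sfN$ is acyclic, by turning $\Lambda_*$ into $\Lambda_1'$. Otherwise $\sfN$ is $\sfB(\Lambda^R,\langle e^R\rangle)$ shifted down by one. Both $\Lambda^L$ and $\Lambda^R$ have rank less than $m$. So by induction the tensor product has homology only in degrees at least
\[
(\rk\Lambda^L-(a-1)+1)+(\rk\Lambda^R-1)=r-a+1\text{ .}
\]
Hence $H_j(\sfD)\to\Tor_j(\Lambda,E')$ is injective for $j\le r-a$, and the claim follows by induction.
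\end{proof}

\section{Inverting a prime}
\label{sec:inverting}

We keep the assumptions (A1) to (A3) and put $B'=\calO_{S\cup\{\ell\}}$.

\begin{prop}
\label{prop:invert}
Let $d\le m$ and assume that $\Tor_j(B^m)=0$ for $j<d$. Then the $\GL_m(B')$-module $\Tor_d(B'^m)$ is generated by the image of $\Tor_d(B^m)$.
\end{prop}

\begin{proof}
Let $\calL$ be the poset of $B$-lattices $M\subseteq B'^m$ that span $B'^m$ over $B'$. These are the vertices of the extended Bruhat--Tits building at $\ell$, and $\GL_m(B')$ acts transitively on them. For a splitting $\pi$ of $B'^m$ let $\calL_\pi$ consist of the lattices that are the sum of their intersections with the factors of $\pi$. This poset is non-empty and closed under sums, hence contractible. It grows when factors are merged. So
\[
\sfG=\bigoplus_\pi\St(\pi)\otimes C_*(\calL_\pi)
\]
is a subcomplex of $\sfB(B'^m)\otimes C_*(\calL)$, and the augmentation $\sfG\to\sfB(B'^m)$ is a quasi-isomorphism.

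Filter $\sfG$ by the length $a$ of the module $M'/M$, where $M$ and $M'$ are the smallest and the largest lattice of a simplex. The bottom term, with $a=0$, is $\bigoplus_{M\in\calL}\sfB(M)$. It therefore suffices to show that the subquotients with $a>0$ have no homology in degree $d$. They are sums, over pairs $M\subsetneq M'$, of complexes
\[
\sfG(M,M')=\bigoplus_{\pi\colon M,M'\in\calL_\pi}\St(\pi)\otimes I_\pi\text{ .}
\]
Here $I_\pi$ is the reduced chain complex of the open interval between $M$ and $M'$ in $\calL_\pi$, shifted up by $2$.

Suppose that $\ell M'\not\subseteq M$. Then $N\le N+\ell M'\ge M+\ell M'$ contracts each of the intervals; note that $N+\ell M'\ne M'$ by Nakayama's lemma. So $\sfG(M,M')$ is acyclic.

Suppose that $\ell M'\subseteq M$ and put $E=\ell M'/\ell M\subseteq\bar M$, a space of dimension $a$. The splittings that occur correspond to the splittings $M=\bigoplus_i M_i$ for which $E$ is the sum of the spaces $E_i=E\cap\bar M_i$. The closed interval is the product of the subspace lattices of the $E_i$. So the open interval is an iterated suspension of a join of Tits buildings, and $I_\pi$ has homology only in degree $a$.

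Call a factor \emph{marked} if $E_i\ne0$, and filter $\sfG(M,M')$ by
\[
\sum_{i\text{ marked}}\bigl(1+\rk(M_1\oplus\dots\oplus M_{i-1})\bigr)\text{ .}
\]
This number drops if a marked factor is merged with its left neighbor. Merging an unmarked factor with its left neighbor changes neither the number nor the interval. Cut each splitting in front of every marked factor. We see that the subquotients are sums of complexes
\begin{equation}
\label{eq:segments}
\sfB(M^0)\otimes\sfB(M^1,E^1)\otimes\dots\otimes\sfB(M^k,E^k)\otimes I\text{ ,}
\end{equation}
where $k\ge1$, $M=M^0\oplus\dots\oplus M^k$ with $M^0$ possibly zero, $E=E^1\oplus\dots\oplus E^k$ with $0\neq E^i\subseteq\bar M^i$, and $I$ has homology only in degree $a$.

If all $M^i$ have rank less than $m$, then by (A1) and Corollary~\ref{cor:subspace} the homology of \eqref{eq:segments} lies in degrees at least
\[
\rk M^0+\sum_{i=1}^k(\rk M^i-\dim E^i+1)+a=m+k>d\text{ .}
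\]
Otherwise \eqref{eq:segments} is $\sfB(M,E)\otimes I$. For $j\le d-a$ the group $\Tor_j(M,E)$ embeds into $\Tor_j(M)$ by Corollary~\ref{cor:subspace}, and the latter vanishes because $j<d$. So again there is no homology in degree $d$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

Throughout we take $x$ so large that Observation~\ref{obs:euclid} applies.

\begin{thm}
\label{thm:algebraic}
There is an $x$ such that for all $m\le n$ and all full $S\supseteq S_x$:
\begin{enumerate}
\item $\Tor_j(\calO_S^m)=0$ for $j\ne m$, and
\item the $\GL_m(\calO_S)$-module $\Tor_m(\calO_S^m)$ is generated by the image of $\Tor_m(\calO_{S_x}^m)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements remain true if $x$ is increased, and both are clear for $m=1$. Let $2\le m\le n$ and assume that they hold in ranks below $m$ with bound $x_0$. By Lemma~\ref{lem:finite} there is a finite free algebra $Q_0$ over $\calO_{S_{x_0}}$ that is sufficient up to rank $m-1$. By the second statement it is sufficient up to rank $m-1$ over $\calO_S$ for every full $S\supseteq S_{x_0}$. So (A1) holds for all these $S$ with one and the same $Q_0$. Let $\lambda_0$ be the associated constant.

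We find $x_1\le\dots\le x_m$ such that $\Tor_j(\calO_S^m)=0$ for $j<d$ and all full $S\supseteq S_{x_d}$. For $d=1$ take $x_1=\max\{x_0,\exp\lambda_0\}$. Assume that $x_d$ has been found. We claim:
\begin{equation}
\label{eq:generated}
\begin{gathered}
\text{for every full }S\supseteq S_{x_d}\text{ the module }\Tor_d(\calO_S^m)\\
\text{is generated by the image of }\Tor_d(\calO_{S_{x_d}}^m)\text{ .}
\end{gathered}
\end{equation}
If $S\ne S_{x_d}$, let $\ell\in S$ have maximal norm. Then $S\setminus\{\ell\}$ is full and contains $S_{x_d}$. Together with $\ell$ it satisfies (A2) because $S$ is full, and (A3) because $\Nm\ell>x_d$. So \eqref{eq:generated} follows from Proposition~\ref{prop:invert} by induction on $|S|$.

Let $d<m$. The module $\Tor_d(\calO_{S_{x_d}}^m)$ is finitely generated by Lemma~\ref{lem:fg}. The complex $\sfB(K^m)$ is the increasing union of the complexes $\sfB(\calO_{S_y}^m)$, and $\Tor_d(K^m)=0$ by Corollary~\ref{cor:double}. So there is an $x_{d+1}\ge x_d$ such that all generators vanish over $\calO_{S_{x_{d+1}}}$. By \eqref{eq:generated} we get $\Tor_d(\calO_S^m)=0$ for every full $S\supseteq S_{x_{d+1}}$.

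The bar complex vanishes above degree $m$, so the first statement holds with $x=x_m$. The second is \eqref{eq:generated} for $d=m$.
\end{proof}

For the geometric version we also need the fundamental group. Here the reduction of modular symbols by Ash and Rudolph \cite{AR79} is enough.

\begin{thm}
\label{thm:geometric}
There is an $x$ such that $T^2_m(\calO_S)$ is $(2m-3)$-spherical for all $2\le m\le n$ and all full $S\supseteq S_x$.
\end{thm}

\begin{proof}
Put $B=\calO_S$. The complex has dimension $2m-3$. It is $(2m-4)$-acyclic by Theorem~\ref{thm:algebraic} and Corollary~\ref{cor:double}. By the Hurewicz theorem it remains to show that it is simply connected for $m\ge3$.

We obtain $T_m^2(B)$ from its first factor $T_m$ by attaching the contractible complexes $F*T(F)$ along $\partial F*T(F)$, in the order of the dimension of $F$. The attaching complexes are connected by Lemma~\ref{lem:flag}. Hence $\pi_1(T_m)\to\pi_1(T_m^2(B))$ is surjective. This settles $m\ge4$, where $T_m$ is simply connected.

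The group $\pi_1(T_3)$ is normally generated by the hexagons spanned by independent vectors $v_1,v_2,v_3\in B^3$. We contract them by induction on $\Nm_S(\det(v_1,v_2,v_3))$. If this number is $1$, the vectors form a basis, and the hexagon is coned off by any of its vertices taken in the second factor. Otherwise choose $w=\sum_i\xi_iv_i\in B^3$ outside the $B$-span of the $v_i$. By Observation~\ref{obs:euclid} we may assume that $\Nm_S(\xi_i)<1$ for all $i$. For each $i$ with $\xi_i\ne0$, replacing $v_i$ by $w$ gives a hexagon that is null-homotopic by induction. If there is one such $i$, this is the given hexagon. If there are two, these hexagons and the given one are the three cycles of a theta graph. If there are three, they and the given one are the four triangles of a subdivided complete graph on four vertices. In each case the given hexagon is null-homotopic.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
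The ring $\calO_S$ is Euclidean by Observation~\ref{obs:euclid}. By \cite[Corollary~1.4]{MPW}, if $B$ is a principal ideal domain and $T^2_m(B)$ is $(2m-4)$-connected for all $m\le n$, then the same is true of $\CB_m(B)$. So the result follows from Theorem~\ref{thm:geometric}.
\end{proof}

\section{Concluding remarks}

Rognes \cite{Rog92} constructed a filtration of the $K$-theory spectrum $\mathbf{K}(B)$ with layers $\mathcal F_m/\mathcal F_{m-1}\simeq(\Sigma^\infty\Sigma\CB_m(B))_{h\GL_m(B)}$. The Main Theorem gives the rate of convergence that he expected:

\begin{cor}
For every global field and every $k\geq 1$ there is an $x_0$ such that for $x\ge x_0$ the map $\pi_i\mathcal F_k\mathbf K(\calO_{S_x})\to K_i(\calO_{S_x})$ is bijective for $i\le 2k-2$ and surjective for $i=2k-1$.
\end{cor}

\begin{proof}
We show that the layers with $m>k$ are $(2k-1)$-connected. For $m\le2k$ apply the Main Theorem with $n=2k$. For $m>2k$ use that $\CB_m(B)$ is $(m-3)$-acyclic for every principal ideal domain. Indeed, its homology is a summand of the homology of the bar complex with the shift of Corollary~\ref{cor:double}, see \cite[Theorem~2.8 and Propositions~2.9, 2.10, 3.2]{BMP}.
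\end{proof}

\begin{remnum}
The vanishing of $\Tor_1$ and $\Tor_2$ in Theorem~\ref{thm:algebraic} says that the Steinberg modules of rank at most $n$ are generated by $S$-integral apartments and that all relations come from rank $2$. For Euclidean rings this was asked in \cite[Question~5.2]{KMPW}, and it is false in general by \cite{BMP}. The second part of the theorem, together with Lemma~\ref{lem:fg}, says that finitely many classes generate the top homology for all full $S\supseteq S_x$ at once. In rank $2$ this is a statement about cycles in the graph of unimodular rows. Their relation to $K_2$, and thus to Tate's argument, is explained in \cite{Hut}.
\end{remnum}

\begin{remnum}
Our proof gives no explicit value for $x$, because it passes through Lemma~\ref{lem:fg}. We also do not know whether fullness can be dropped. It is needed in Lemma~\ref{lem:integral}, to make the minors supplied by Minkowski's theorem invertible.
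\end{remnum}

\begin{remnum}
\label{rem:laurent}
The theorem of \cite{Wit10} has been extended to all $S$-arithmetic subgroups of isotropic almost simple groups over function fields by Bux, K\"ohl and Witzel \cite{BKW13}. Over $\Z$, Gandini \cite{Gan12} showed that $\SL_n(\Z[t,t^{-1}])$ is not of type $FP_{2n-2}$. For a number field one may hope that $\SL_n(\calO_S[t,t^{-1}])$ is of type $F_{2n-3}$. Theorem~\ref{thm:geometric} shows that, for large full $S$, the union of the integral twin apartments has a spherical link at the base vertex, as it does over a field. It does not show that this union is highly connected. For that one has to deal with vector bundles on $\mathbb P^1$ over $\calO_S$ whose splitting type jumps at some primes, and we have not been able to do so.
\end{remnum}

\end{document}
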